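\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\g{{\mathfrak g}}
\def\Op{{\rm Op}_\eps}
\def\one{{\bf 1}}

\begin{document}
\title[]{Quantum evolution and dispersion thresholds\\ for sub-Laplacians on stratified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weak limits of the energy densities of solutions to the Schr\"odinger equation on a stratified Lie group of arbitrary step $r$, for data of frequency $1/\eps$ and times of size $\eps^{-\aleph}$. For $\aleph=-1$ the energy follows normal geodesics and singular curves. For $\aleph>r-2$ it disperses completely. This threshold is exact on all groups of step $2$ and on all free nilpotent groups, with the possible exception of the Cartan group. On groups of Heisenberg type we determine all the possible limits, which sharpens a theorem of Fermanian-Kammerer and Fischer and corrects it for $-1\le\aleph<0$.
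\end{abstract}

\subjclass[2020]{58J47, 43A80, 35Q40}
\keywords{Stratified Lie groups, Schr\"odinger equation, semi-classical measures, local smoothing.}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a stratified Lie group of step $r$. Thus $G$ is connected and simply connected, and
$$
\g=\g_1\oplus\dots\oplus\g_r,\qquad [\g_1,\g_j]=\g_{j+1},\qquad \g_r\ne\{0\}=\g_{r+1}.
$$
An orthonormal basis $(V_j)$ of $\g_1$ defines the sub-Laplacian $\Delta_G=\sum_jV_j^2$. For $\aleph\in\R$ we ask for the behaviour as $\eps\to0$ of the measures
\begin{equation}\label{dens}
\big|{\rm e}^{i\frac{t}{2\eps^\aleph}\Delta_G}\psi_0^\eps(x)\big|^2\,dx\,dt .
\end{equation}
The family $(\psi_0^\eps)$ is bounded in $L^2(G)$ and \emph{strictly $\eps$-oscillating}, that is,
\begin{equation}\label{osc}
\lim_{K\to\infty}\limsup_{\eps\to0}\big\|\one_{\R\setminus[1/K,K]}(-\eps^2\Delta_G)\psi_0^\eps\big\|_{L^2(G)}=0 .
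\end{equation}
By conservation of mass, a vague limit of \eqref{dens} along a sequence $\eps\to0$ can be written $d\varrho_t(x)\,dt$ with $\varrho_t(G)$ bounded. We call $(\varrho_t)$ a \emph{limit density at scale $\aleph$}. It is defined for almost every $t$.

Fermanian-Kammerer and Fischer \cite{FF} studied these limits on groups of Heisenberg type (H-type), under a Sobolev bound which implies \eqref{osc}. They found that the limits vanish for $\aleph>0$, and they proposed the extension to other stratified groups. Our first theorem holds on all stratified groups. The geometric terms and the Lie-algebraic integer $\kappa(G)$ are defined in Section~\ref{sec:main}.

\begin{theorem}\label{thm1}
Let $G$ be a stratified group of step $r$, and let $(\varrho_t)$ be a limit density at scale $\aleph$ of a bounded family satisfying \eqref{osc}.
\begin{itemize}
\item[(i)] If $\aleph<-1$, then $\varrho_t$ is independent of $t$ and is a weak limit of $|\psi_0^\eps|^2dx$.
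\item[(ii)] If $\aleph=-1$, then
$$
\varrho_t=(\pi\circ\Phi_t)_*\nu_0+\int\delta_{\gamma(t)}\,d\mathbb P(\gamma).
$$
Here $\nu_0$ is a Wigner measure of $(\psi_0^\eps)$ on $T^*G$, $\Phi_t$ is the sub-Riemannian geodesic flow, $\pi:T^*G\to G$ is the projection, and $\mathbb P$ is a finite positive measure carried by singular curves.
\item[(iii)] If $\aleph>r-2$, then $\varrho_t=0$.
\end{itemize}
Conversely, if $r\ge2$, then $2\le\kappa(G)\le r$ and:
\begin{itemize}
\item[(iv)] For every $\aleph\le\kappa(G)-2$ there is a non-zero limit density at scale $\aleph$.
\item[(v)] We have $\kappa(G)=r$ if $r=2$, and also if $G$ is a free nilpotent group other than the Cartan group (rank $2$, step $3$). On these groups, all limit densities vanish if and only if $\aleph>r-2$.
\end{itemize}
\end{theorem}

On H-type groups we can list all the limits in the remaining range.

\begin{theorem}\label{thm2}
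Let $G$ be an H-type group with $\dim\g_1=2d$, and let $-1\le\aleph\le0$. The limit densities at scale $\aleph$ are exactly the superpositions $\varrho_t=\int\delta_{\gamma(t)}\,d\mathbb P(\gamma)$, where $\mathbb P$ is a finite positive measure on the following set $\mathcal C_\aleph$ of curves.
\begin{itemize}
\item If $\aleph=-1$: all normal geodesics, the constant ones included.
\item If $-1<\aleph<0$: all curves $t\mapsto x\exp(tw)$ with $x\in G$ and $w\in\g_2$.
\item If $\aleph=0$: the same curves, subject to $|w|\in\frac d2+\N$, where $\N=\{0,1,\dots\}$.
\end{itemize}
\end{theorem}

Let us comment on these statements. First, the time of complete dispersion can grow with the step. On a free group of step $r\geq4$, a state of frequency $1/\eps$ can stay in a fixed compact set for a time of order $\eps^{2-r}$. We know of no earlier example of survival at a scale $\aleph>0$.

Second, Theorem~\ref{thm2} confirms the description of the densities at $\aleph=0$ in \cite[Theorem 1.1]{FF}, but contradicts that theorem for $-1\le\aleph<0$. (We refer to the arXiv version of \cite{FF}.) It is stated there that $\varrho_t$ is constant for $-1<\aleph<0$, and that mass can only move on straight lines for $\aleph=-1$. We obtain $\varrho_t=\delta_{\exp(tw)}$ with $w\neq0$ in the first case, and a Dirac mass moving on a helix in the second. These data are spectrally localized in a compact subset of $(0,\infty)$ for $-\eps^2\Delta_G$, so they satisfy the hypothesis of \cite{FF}. The step that fails is the claim in \cite[Section 4.3]{FF} that symbols commuting with the symbol of $\Delta_G$ can have arbitrary restrictions to the characters of $G$. On the three-dimensional Heisenberg group, these restrictions are radial in the frequency variable.

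\medskip

Travelling waves on the Heisenberg group were found by Bahouri, G\'erard and Xu \cite{BGX}. For groups of step $2$, dispersive estimates are studied in \cite{BFG} and quantum limits on nilmanifolds in \cite{FFF}. In higher step, the closest work is Benedetto's analysis of the Engel group \cite{Be}, which exhibits transport along singular curves at $\aleph=-1$ and survival of mass at $\aleph=0$. Point (ii) is a counterpart for measures of Letrouit's theorem on subelliptic wave equations \cite{Le1}, which builds on ideas of Melrose; see also \cite{CL}, and \cite{Le2} for concentration on spiralling geodesics. M\u antoiu \cite{Ma} used the generator of dilations to prove smoothing estimates on graded groups, and point (iii) can also be deduced from his estimates. We use the same generator to reach the endpoint exponent on balls, and we show that this exponent is optimal. For smoothing on the Heisenberg group, see also \cite{FMRS}.

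\medskip

The two theorems follow from four results, none of which uses the group Fourier transform:
\begin{enumerate}
\item a scale-invariant smoothing estimate (Theorem~\ref{thm:smooth});
\item a variational construction of long-lived states (Theorem~\ref{thm:long}), based on the IMS localization formula \cite{CFKS};
\item a propagation theorem for semi-classical measures on a compactified phase space (Theorem~\ref{thm:prop}), in the spirit of \cite{Ge};
\item an Egorov theorem on H-type groups that is uniform in the Landau level (Theorem~\ref{thm:egorov}). It rests on the classical guiding-centre expansion; a related normal form is used in \cite{AR}.
\end{enumerate}

Two questions are left open. We do not describe the limits for $-1<\aleph\le r-2$ beyond H-type groups. Nor do we find the exact threshold for every group with $\kappa(G)<r$. It is not always $r-2$: we show in the Appendix that every integer between $0$ and $r-2$ is the threshold of some group of step $r$. We also show there that the answer for the Engel group is tied to a conjecture on quartic oscillators.

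\medskip

Section~\ref{sec:main} contains the definitions and the four statements. They are proved in Section~\ref{sec:proofs}, after some preliminaries in Section~\ref{sec:prelim}. Theorems~\ref{thm1} and~\ref{thm2} are derived in Section~\ref{sec:dens}.

\section{Main results}\label{sec:main}

\subsection{Stratified groups, notation and definitions}
We extend the scalar product of $\g_1$ to $\g$ so that the strata are orthogonal, and we identify $\g$ with its dual. We use exponential coordinates $x=(x_1,\dots,x_r)$ with $x_j\in\g_j$. An element $X\in\g$ acts by $Xf(x)=\frac d{dt}f(x\exp tX)|_{t=0}$. The dilations are $\delta_Rx=(Rx_1,\dots,R^rx_r)$, the homogeneous dimension is $Q=\sum j\dim\g_j$, and $B_R=\{x:|x_j|<R^j\text{ for all }j\}$. We set
$$
P_j=-iV_j,\qquad L=-\Delta_G=\sum_jP_j^2,\qquad U(s)={\rm e}^{-isL/2},\qquad D=-i\nabla_{x_r},
$$
$$
T=\eps^{-\aleph},\qquad \psi^\eps(t)=U(tT)\psi_0^\eps .
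$$
The operator $L$ is essentially self-adjoint on $C_c^\infty(G)$, is injective, and commutes with left translations. In particular $L$ and $D$ have a joint spectral resolution. We say that $f$ is \emph{localized} in a region if it lies in the range of the corresponding spectral projector. Norms without a subscript are $L^2(G)$ norms or operator norms.

\subsection{The smoothing estimate}

\begin{theorem}\label{thm:smooth}
There is $C>0$ such that for all $R>0$ and all $f$ in the domain of $L^{(r-2)/4}$,
\begin{equation}\label{smooth}
\int_\R\|U(s)f\|_{L^2(B_R)}^2\,ds\le CR^r\|L^{\frac{r-2}4}f\|^2 .
\end{equation}
If $r\ge2$, $\eps\le1$, and $f$ is localized in $\{1/K\le\eps^2L\le K,\ |D|\le\Lambda\}$, then
\begin{equation}\label{smooth2}
\int_\R\|U(s)f\|_{L^2(B_R)}^2\,ds\le C_{K,R}\,\eps^2(\eps^{1-r}+\Lambda)\|f\|^2 .
\end{equation}
\end{theorem}

When $r=2$, estimate \eqref{smooth} gives point (iii) of Theorem~\ref{thm1} for every bounded family, without \eqref{osc}.

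\subsection{Long-lived states}

\begin{definition}\label{def:kappa}
Assume $r\ge2$. Let $k(G)$ be the largest integer $k\le(r+1)/2$ for which some $\lambda\in\g_r\setminus\{0\}$ satisfies
\begin{equation}\label{N}
\text{for }1\le j<k,\text{ the map }\ \g_j\ni X\mapsto\langle\lambda,[X,\cdot\,]\rangle\in\g_{r-j}^*\ \text{ is injective.}
\end{equation}
We set $\kappa(G)=\min(2k(G),r)$.
\end{definition}

The condition is empty for $k=1$, so $\kappa(G)\ge2$.

\begin{theorem}\label{thm:long}
Assume $r\ge2$ and let $\kappa=\kappa(G)$. There are $c,K>0$, a compact set $\mathcal K\subset G$ and, for all small $\eps$, unit vectors $\psi_0^\eps$ localized in $\{1/K\le\eps^2L\le K\}$ such that
$$
\|U(s)\psi_0^\eps\|_{L^2(\mathcal K)}\ge1/2\qquad\text{for }|s|\le c\,\eps^{2-\kappa}.
$$
\end{theorem}

Hence, when $\kappa(G)=r$, the power of $L$ in \eqref{smooth} cannot be lowered, even for a fixed ball and high frequencies.

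\subsection{Semi-classical measures at scale $\aleph=-1$}
We identify $T^*G$ with $G\times\g$ by right translations and write its points as $(x,\theta)$. The symbol of $P_j$ is
$$
h_j(x,\theta)=\langle\theta,{\rm Ad}_xV_j\rangle .
$$
The Hamiltonian flow of $h_j$ is that of $V_j$ at fixed $\theta$. The \emph{geodesic flow} $\Phi_t$ of $\frac12\sum h_j^2$ is therefore given by $\dot x=\sum h_jV_j$, $\dot\theta=0$. It is complete, and the projections of its orbits are the \emph{normal geodesics}. A locally absolutely continuous curve $\gamma$ is \emph{horizontal} if $\dot\gamma$ is almost everywhere a combination of the $V_j$. It is \emph{singular} if moreover there is $\theta\ne0$ with $h_j(\gamma(t),\theta)=0$ for all $j$ and $t$.

Let $\overline\g=\g\sqcup\mathbb S$ be the radial compactification of $\g$, the sphere at infinity being identified with the unit sphere. Let $\Sigma$ be the algebra of finite sums of symbols $\phi(x)b(\theta)$, where $\phi\in C_c^\infty(G)$ and $b$ is smooth and homogeneous of degree $0$ outside a ball. It is dense in $C_0(G\times\overline\g)$. We denote by $\Op$ the standard semi-classical quantization in exponential coordinates. A \emph{Wigner measure} of $(\psi_0^\eps)$ is a measure $\nu_0$ such that, along a subsequence, $(\Op(a)\psi_0^\eps,\psi_0^\eps)\to\int a\,d\nu_0$ for all $a\in C_c^\infty(T^*G)$.

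\begin{theorem}\label{thm:prop}
Let $\aleph=-1$, and let $(\psi_0^\eps)$ be bounded and localized in $\{\eps^2L\le K\}$. Along a subsequence, there are finite positive measures $\mu_t$ on $G\times\overline\g$ such that $(\Op(a)\psi^\eps(t),\psi^\eps(t))\to\int a\,d\mu_t$ for all $t\in\R$ and $a\in\Sigma$. Moreover:
\begin{enumerate}
\item the restriction of $\mu_t$ to $G\times\g$ is $(\Phi_t)_*\nu_0$;
\item its restriction to $G\times\mathbb S$ is $\int\delta_{(\gamma(t),\theta)}\,d\mathbb Q(\gamma,\theta)$, where $\mathbb Q$ is a finite positive measure carried by pairs with $\gamma$ horizontal and $h_j(\gamma(\cdot),\theta)\equiv0$ for all $j$.
\end{enumerate}
\end{theorem}

\subsection{An Egorov theorem on H-type groups}
Let $r=2$ and write $x=(v,z)$. For $\lambda\in\g_2$, define $J_\lambda$ by $\langle J_\lambda v,v'\rangle=\langle\lambda,[v,v']\rangle$. The group is of \emph{H-type} if $J_\lambda^2=-|\lambda|^2{\rm Id}$ for all $\lambda$. The joint spectrum of $(L,D)$ is then carried by the Landau levels $L=(2n+d)|D|$, $n\in\N$. We define the velocity operator
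$$
W=\frac T2\,\frac{L\,D}{|D|^2}.
$$

\begin{theorem}\label{thm:egorov}
Let $G$ be of H-type and $\phi\in C_c^\infty(G)$. There is an operator $\phi^\sharp$ such that, for $\eps\le T\le1$ and $f$ localized in $\{\eps^2L\le K,\ |D|\ge T/(K\eps^2)\}$,
$$
\|(\phi^\sharp-\phi)f\|+\big\|\big(\tfrac{iT}2[L,\phi^\sharp]-\nabla_z\phi\cdot W\big)f\big\|\le C_{\phi,K}\,\frac\eps T\,\|f\| .
$$
\end{theorem}

\section{Preliminaries on the sub-Laplacian}\label{sec:prelim}

\subsection{Spectral localization}
The heat kernel of $L$ is a Schwartz function \cite[Chapter 1]{FS}. Hence, if $\mathcal X$ is a left-invariant differential operator, $\mathcal X{\rm e}^{-L}$ and ${\rm e}^{-L}\mathcal X$ are bounded on $L^2$ and from $L^1$ to $L^2$. If $\mathcal X$ is homogeneous of degree $w$, scaling gives
\begin{equation}\label{bern}
\|{\rm e}^{-L/\Lambda^2}\mathcal X\|+\|\mathcal X\,\one_{[0,\Lambda^2]}(L)\|\le C\Lambda^w,\qquad\Lambda>0 .
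\end{equation}

\begin{lemma}\label{lem:comm}
Let $A_\eps$ map $C_c^\infty(G)$ to itself, with $A_\eps$ and all $[P_j,A_\eps]$ uniformly bounded on $L^2(G)$. Then $\|[A_\eps,F(\eps^2L)]\|\to0$ for every $F\in C_0([0,\infty))$.
\end{lemma}

\begin{proof}
We have $[L,A_\eps]=\sum_j(P_j[P_j,A_\eps]+[P_j,A_\eps]P_j)$ and $\|\eps P_j(1+\eps^2L)^{-1}\|\le1$. So $[A_\eps,(1+\eps^2L)^{-1}]=O(\eps)$, and the Stone--Weierstrass theorem concludes.
\end{proof}

\subsection{The generator of dilations}
The unitary operators $\mathcal U_\sigma f={\rm e}^{\sigma Q/2}f\circ\delta_{{\rm e}^\sigma}$ satisfy $\mathcal U_{-\sigma}L\,\mathcal U_\sigma={\rm e}^{2\sigma}L$ and $\mathcal U_{-\sigma}D\,\mathcal U_\sigma={\rm e}^{r\sigma}D$. Let $\mathcal A$ be their skew-adjoint generator.

\begin{lemma}\label{lem:unc}
If $g$ is in the domain of $\mathcal A$ and $0<a<b$, then $\|\one_{[a,b]}(L)g\|^2\le\log(b/a)\,\|g\|\,\|\mathcal Ag\|$.
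\end{lemma}

\begin{proof}
Given $\eta>0$, choose $F$ with $F'\in C_c(0,\infty)$, $EF'(E)\ge\one_{[a,b]}(E)$ and $0\le F\le\log(b/a)+\eta$. Differentiating $(F({\rm e}^{2\sigma}L)g,g)=(F(L)\mathcal U_\sigma g,\mathcal U_\sigma g)$ at $\sigma=0$ gives $(LF'(L)g,g)={\rm Re}\,(F(L)g,\mathcal Ag)$. Now let $\eta\to0$.
\end{proof}

\subsection{Two classical results}
\emph{Kato's criterion} \cite[Theorem XIII.25]{RS} states that for a bounded operator $B$,
\begin{equation}\label{kato}
\int_\R\|B{\rm e}^{-isL}f\|^2ds\le2\pi\sup_I\frac{\|B\one_I(L)\|^2}{|I|}\,\|f\|^2,
\end{equation}
the supremum being over bounded open intervals.

The \emph{superposition principle} \cite[Theorem 3.4]{AC} is the following. Let $I$ be a compact interval and $(\mu_t)_{t\in I}$ a vaguely continuous family of positive measures on $\R^N$ with bounded masses. Assume that $\partial_t\mu_t+{\rm div}(c\mu_t)=0$ for a Borel field $c$ with
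$$
\int_I\int\frac{|c(t,X)|}{1+|X|}\,d\mu_t(X)\,dt<\infty .
$$
Then the $\mu_t$ are the time marginals of a finite positive measure on absolutely continuous solutions of $\dot X=c(t,X)$.

\section{Proof of Theorems~\ref{thm:smooth}, \ref{thm:long}, \ref{thm:prop} and~\ref{thm:egorov}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:smooth}}
Let $(X_i)$ be a basis of $\g$ with $X_i\in\g_{w_i}$. The Euler vector field is invariant under dilations, so $\mathcal A=\frac Q2+\sum p_iX_i$ with $p_i$ a homogeneous polynomial of degree $w_i$. By skew-adjointness we also have $\mathcal Ah=\sum X_i(p_ih)-\frac Q2h$. Let $S=\exp(-\alpha L-\beta|D|^2)$ with $\alpha>0$ and $\beta\ge0$. Differentiating $\mathcal U_\sigma Sh$ gives, for $h\in C_c^\infty(B_R)$,
\begin{equation}\label{AS}
\mathcal ASh=\sum_iSX_i(p_ih)-\tfrac Q2Sh+(2\alpha L+2r\beta|D|^2)Sh .
\end{equation}
The operator in the last term has norm at most $2r$, and $|p_i|\le CR^{w_i}$ on $B_R$.

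Take first $\alpha=1$, $\beta=0$ and $g=Sh$. If $R\ge1$, then $\|g\|\,\|\mathcal Ag\|\le CR^r\|h\|^2$. If $R\le1$, the $L^1\to L^2$ bounds give
$$
\|g\|\,\|\mathcal Ag\|\le C\|h\|_{L^1}^2\le CR^Q\|h\|^2\le CR^r\|h\|^2 .
$$
For an interval $I\subset[1,2]$ we have $\|\one_I(L)h\|\le{\rm e}^2\|\one_I(L)g\|$. Lemma~\ref{lem:unc} and duality then yield $\|\one_{B_R}\one_I(L)\|^2\le CR^r|I|$ for all $R>0$. By scaling,
$$
\|\one_{B_R}L^{\frac{2-r}4}\one_I(L)\|^2\le CR^r|I|\qquad\text{whenever }I\subset[E,2E]\text{ for some }E>0 .
$$
The quantity $\|B\one_I(L)\|^2=\|B\one_I(L)B^*\|$ is subadditive in $I$. So \eqref{kato} applies to $B=\one_{B_R}L^{(2-r)/4}\one_{[1/n,n]}(L)$ with a constant independent of $n$. Letting $n\to\infty$ proves \eqref{smooth}.

For \eqref{smooth2}, take $\alpha=\eps^2$ and $\beta=\Lambda^{-2}$. We have $\|SX_i\|\le C\eps^{-w_i}$ if $w_i<r$, by \eqref{bern}, and $\|SX_i\|\le C\Lambda$ if $w_i=r$. Thus $\|\mathcal ASh\|\le C_R(\eps^{1-r}+\Lambda)\|h\|$. Let $\Pi$ be the spectral projector on the region in the statement. On its range $S\ge{\rm e}^{-K-1}$, so Lemma~\ref{lem:unc} gives
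$$
\|\one_I(L)\Pi h\|^2\le C_{K,R}\,\eps^2|I|\,(\eps^{1-r}+\Lambda)\|h\|^2 .
$$
We conclude by \eqref{kato} with $B=\one_{B_R}\Pi$.\qed

\subsection{Proof of Theorem~\ref{thm:long}}
Let $k=k(G)$, let $\lambda_0\neq0$ satisfy \eqref{N}, and put $R=1/\eps$. After a dilation, it suffices to find a unit vector $u'$, localized in $\{1/K\le L\le K\}$, such that
\begin{equation}\label{goal}
\|{\rm e}^{-isL}u'\|_{L^2(\delta_R\mathcal K)}\ge1/2\qquad\text{for }|s|\le cR^\kappa .
\end{equation}
All constants below are independent of $R$, which is large.

\subsubsection{An auxiliary operator}
For $\beta>0$, let
$$
M=L+\beta|D-\lambda_0|^2,\qquad E_0=\inf{\rm spec}\,M,
$$
and let $q\ge0$ be the quadratic form of $M-E_0$. Test $M$ on ${\rm e}^{i\langle\lambda_0,x_r\rangle}a(x_1,\dots,x_{r-1})b(x_r/\rho)$, with $a,b\in C_c^\infty$, and let $\rho\to\infty$. Since the coefficients of $V_j$ do not depend on $x_r$, we get $E_0\le C_0$ with $C_0$ independent of $\beta$.

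Condition \eqref{N} is open. We fix $\beta$ so large that it holds on the whole ball $\Omega=\{\lambda:\beta|\lambda-\lambda_0|^2\le C_0+1\}$ and that $0\notin\Omega$. The range $\mathcal H$ of $\one_{[E_0,E_0+1]}(M)$ is localized in $\{D\in\Omega,\ L\le C_0+1\}$. By \eqref{bern} applied to $D$, it is also localized in $\{L\ge1/K\}$ for some $K\geq C_0+1$.

\subsubsection{Confinement of the first $k-1$ strata}
Let $\mathfrak n=\bigoplus_{i\ge k}\g_i$ and $N=\exp\mathfrak n$. Every $x\in G$ is uniquely of the form
$$
x=n\exp y,\qquad n\in N,\quad y=(y_1,\dots,y_{k-1})\in\g_1\oplus\dots\oplus\g_{k-1},
$$
and these are polynomial coordinates. We claim that there is $f\ne0$ in the range of $\one_{[E_0,E_0+R^{-\kappa}]}(M)$ such that
\begin{equation}\label{mom}
\|(1+|y|)^lf\|\le C_l\|f\|\qquad\text{for all }l\in\N .
\end{equation}
For $k=1$ there is no variable $y$ and nothing to prove.

Let $k\ge2$ and $\mathfrak a=\bigoplus_{i>r-k}\g_i$. Then $[\mathfrak n,\mathfrak a]=0$, and $\mathfrak a\subset\mathfrak n$ because $2k\le r+1$. So $\mathfrak a$ is an abelian ideal. Let $\xi$ be the $\mathfrak a$-valued generator of the left translations by $\exp\mathfrak a$:
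$$
\langle\xi,X\rangle f(x)=-i\tfrac d{dt}f(\exp(tX)x)\big|_{t=0},\qquad X\in\mathfrak a .
$$
Its components commute with each other, with $M$, and with multiplication by $y$. Its top component $\xi_r$ is $D$. Since $x\exp(tX)=\exp(t\,{\rm Ad}_xX)x$ and $N$ centralizes $\mathfrak a$, the left-invariant field $X\in\mathfrak a$ satisfies
$$
-iX=\langle\xi,{\rm e}^{{\rm ad}\,y}X\rangle=:\langle\eta(y,\xi),X\rangle .
$$
Hence \eqref{bern} gives $\|\,|\eta|^lf\|\le C'_l\|f\|$ for all $f\in\mathcal H$ and all $l$.

Start from any $f\ne0$ in the range of $\one_{[E_0,E_0+R^{-\kappa}]}(M)$. By the bound for $l=1$, the support of its joint spectral measure for $(y,\xi)$ contains a point $(y^0,\xi^0)$ with $|\eta(y^0,\xi^0)|\le C_1'$. Replace $f$ by $f(\exp(y^0)\,\cdot)$. This transforms the spectral measure of $\xi$ by the map $\eta(y^0,\cdot)$, so now $\one_{\{|\xi|\le C_1'+1\}}f\ne0$. Replace $f$ by this vector. Both operations commute with $M$.

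Suppose that $|\xi|\le C'_1+1$ and $\xi_r\in\Omega$. For $j<k$ and a unit vector $X\in\g_{r-j}$, expanding the exponential gives
$$
\langle\eta,X\rangle=\langle\xi_r,[y_j,X]\rangle+O\big((1+|y_1|+\dots+|y_{j-1}|)^r\big).
$$
Condition \eqref{N} holds uniformly on the compact set $\Omega$. Induction on $j$ therefore gives $|y|\le C(1+|\eta|)^{l_0}$ for some $l_0$. This proves \eqref{mom}.

\subsubsection{Localization in the other strata}
Fix a real $\chi\in C_c^\infty(N)$ with $\int_N\chi^2=1$. For $n_0\in N$, set $\chi_{n_0}(x)=c_R\,\chi(\delta_{1/R}(n_0^{-1}n))$, with $c_R$ chosen so that $\int_N\chi_{n_0}^2\,dn_0=1$.

Decompose $\exp(y)\exp(tV_j)$ in the coordinates $(n,y)$ and differentiate at $t=0$. This shows that $V_j$ acts on functions of $n$ as a left-invariant field $Z_j(y)\in\mathfrak n$ of the group $N$, which depends polynomially on $y$. All weights in $\mathfrak n$ are at least $k$, so for some $l$,
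$$
\int_N|V_j\chi_{n_0}|^2dn_0\le CR^{-2k}(1+|y|)^{l},\qquad\int_N|D\chi_{n_0}|^2dn_0\le CR^{-2r}.
$$
When we expand $\int_N q(\chi_{n_0}f)\,dn_0$, the cross terms vanish because $\int_N\chi_{n_0}\nabla\chi_{n_0}\,dn_0=0$. With \eqref{mom}, we obtain
$$
\int_Nq(\chi_{n_0}f)\,dn_0=q(f)+\int_N\Big(\sum_j\|(V_j\chi_{n_0})f\|^2+\beta\|(D\chi_{n_0})f\|^2\Big)dn_0\le CR^{-\kappa}\|f\|^2 .
$$
Consequently
$$
\int_N\big(R^\kappa q(\chi_{n_0}f)+\|\,|y|\chi_{n_0}f\|^2\big)dn_0\le C\int_N\|\chi_{n_0}f\|^2dn_0 .
$$
Choose $n_0$ for which $\chi_{n_0}f\ne0$ and the integrands satisfy this inequality. Translate on the left by $n_0^{-1}$, which preserves $q$ and $y$, and normalize. We get a unit vector $u$ such that
\begin{equation}\label{u}
q(u)\le CR^{-\kappa},\qquad\|\,|y|u\|\le C,\qquad n\in\delta_R({\rm supp}\,\chi)\ \text{ on }{\rm supp}\,u .
\end{equation}

\subsubsection{Evolution}
Put $w(s)={\rm e}^{is\beta|D-\lambda_0|^2}u$. We have ${\rm e}^{-isL}={\rm e}^{is\beta|D-\lambda_0|^2}{\rm e}^{-isM}$ and $|{\rm e}^{-i\sigma}-1|^2\le2|\sigma|$. Hence, if $c$ is small,
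$$
\|{\rm e}^{-isL}u-{\rm e}^{-isE_0}w(s)\|^2\le2|s|\,q(u)\le1/64\qquad\text{for }|s|\le cR^\kappa .
$$
Let $z\in\g_r$ be the top exponential coordinate of $n$, so that $D=-i\nabla_z$. The evolution $w(s)$ acts in the variable $z$ only, and preserves the distribution of the other coordinates. Moreover, since $\kappa\le r$,
$$
\|\,|z|w(s)\|\le\|\,|z|u\|+2\beta|s|\,\|\,|D-\lambda_0|u\|\le CR^r\qquad\text{for }|s|\le cR^\kappa .
$$
By \eqref{u} and Chebyshev's inequality, there is a fixed compact set $\mathcal K$ such that $w(s)$ has norm at most $1/8$ outside $\delta_R\mathcal K$. Finally, the projection $u'$ of $u$ on $\mathcal H$ satisfies $\|u-u'\|^2\le q(u)\le1/64$. Therefore $\|{\rm e}^{-isL}u'\|_{L^2(\delta_R\mathcal K)}\ge5/8$. Since $\|u'\|\le1$, normalizing $u'$ gives \eqref{goal}.\qed

\subsection{Proof of Theorem~\ref{thm:prop}}
The elements of $\Sigma$ are classical symbols of order $0$ with compact support in $x$, so the standard calculus applies \cite{Zw}. In particular, $\Op$ respects products and adjoints up to $O(\eps)$, the sharp G\aa rding inequality holds, and $\limsup\|\Op(a)\|\le\sup|a|$. In operator norm we also have
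\begin{equation}\label{calc}
i[P_j,\Op(a)]=\Op(V_ja)+O(\eps),\qquad\Op(a')\,\eps P_j=\Op(a'h_j)+O(\eps),
\end{equation}
for $a\in\Sigma$ and for $a'$ of order $-1$ with compact support in $x$. Here $V_j$ acts at fixed $\theta$.

The norms $\|\eps P_j\psi^\eps(t)\|$ are uniformly bounded. So \eqref{calc} gives
\begin{equation}\label{ddt}
\frac d{dt}(\Op(a)\psi^\eps,\psi^\eps)=\sum_j(\Op(V_ja)\,\eps P_j\psi^\eps,\psi^\eps)+O(\eps),
\end{equation}
and the right-hand side is bounded. The Arzel\`a--Ascoli theorem and a diagonal extraction provide positive measures $\mu_t$, vaguely continuous in $t$ and of bounded mass, with the stated convergence.

Next,
$$
|(\Op(a)\,\eps P_j\psi^\eps(t),\psi^\eps(t))|\le C\|\Op(a)^*\psi^\eps(t)\|\longrightarrow C\|a\|_{L^2(\mu_t)} .
$$
We extract again and apply the Riesz theorem. This yields functions $c_j(t,x,\theta)$, square integrable for $d\mu_t\,dt$ on bounded time intervals, such that these brackets converge weakly in $t$ to $\int ac_j\,d\mu_t$. Taking real parts in \eqref{ddt}, we may assume that the $c_j$ are real and that
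\begin{equation}\label{cont}
\frac d{dt}\int\phi(x)b(\theta)\,d\mu_t=\sum_j\int c_j\,(V_j\phi)\,b\,d\mu_t .
\end{equation}
No derivative falls on $b$, so \eqref{cont} extends to all bounded Borel functions $b$ on $\overline\g$. It thus holds separately on $G\times\g$ and on $G\times\mathbb S$.

On $G\times\g$, \eqref{calc} shows that $c_j=h_j$. Then \eqref{cont} is the Liouville equation of the smooth complete flow $\Phi_t$, and Part (1) follows.

For $\rho>0$, let $b_\rho$ be a smooth function equal to $|\theta|^{-1}$ for large $|\theta|$, with $|b_\rho|\le1/\rho$. Applying \eqref{calc} to $a'=\phi b_\rho$ gives $\int|\phi b_\rho h_j|^2d\mu_t\le C\rho^{-2}$. Letting $\rho\to\infty$, we find that for every $t$,
\begin{equation}\label{char}
h_j(x,\theta)=0\qquad\mu_t\text{-almost everywhere on }G\times\mathbb S .
\end{equation}

Let $\Theta(x)$ be the vector of all monomials of homogeneous degree at most $r$. It defines a proper embedding of $G$ in a Euclidean space, and $|V_j\Theta|\le C|\Theta|$ because $V_j$ lowers the degree. The image of $\mu_t|_{G\times\mathbb S}$ under $(x,\theta)\mapsto(\Theta(x),\theta)$ therefore satisfies the hypotheses of the superposition principle, with the field $(\sum c_jV_j\Theta,0)$. We apply the principle on each interval $[l,l+1]$, $l\in\mathbb Z$, and concatenate the curves by conditioning on their positions at integer times. This gives a measure $\mathbb Q$ on pairs $(\gamma,\theta)$, with $\gamma$ horizontal and $\theta$ constant, which has the required marginals. By \eqref{char}, almost every pair satisfies $h_j(\gamma(t),\theta)=0$ at rational times, hence at all times.\qed

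\subsection{Proof of Theorem~\ref{thm:egorov}}
Write $J=J_D$ and $Y=J^{-1}P=-|D|^{-2}JP$, where $P=(P_j)$. Functions of $D$ commute with $P$, and $[P_j,P_k]=iJ_{jk}$. It follows that
$$
\tfrac i2[L,P]=JP,\qquad\tfrac i2[L,Y]=P,\qquad[Y_j,P_k]=i\delta_{jk}.
$$
For a function $a$, we have $\frac i2[L,a]=\sum_k(V_ka)P_k-\frac i2\Delta_Ga$. We set
$$
\phi^\sharp=\phi-\sum_j(V_j\phi)Y_j+\frac12\sum_{j,k}S_{jk}Y_jY_k,\qquad S_{jk}=\tfrac12(V_jV_k+V_kV_j)\phi .
$$
Compute $\frac i2[L,\phi^\sharp]$ term by term. The two sums $\pm\sum(V_j\phi)P_j$ cancel. The term $-\frac i2\Delta_G\phi$ cancels because
$$
\frac12\sum S_{jk}(P_jY_k+Y_jP_k)=\sum S_{jk}P_kY_j+\frac i2\Delta_G\phi .
$$
We are left with
\begin{equation}\label{sharp}
\tfrac i2[L,\phi^\sharp]=-\frac12\sum_{j,k}([V_k,V_j]\phi)P_kY_j+\mathcal R,
\end{equation}
where
$$
\mathcal R=\frac i2\sum(\Delta_GV_j\phi)Y_j+\frac12\sum(V_lS_{jk})P_lY_jY_k-\frac i4\sum(\Delta_GS_{jk})Y_jY_k .
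$$
For $\zeta\in\g_2$,
$$
-\sum_{j,k}\langle\zeta,[V_k,V_j]\rangle P_kY_j=|D|^{-2}\sum_{k,l}(-J_\zeta J)_{kl}P_kP_l .
$$
By the H-type identity, the symmetric part of $-J_\zeta J$ is $\langle\zeta,D\rangle{\rm Id}$. The antisymmetric part contributes a multiple of ${\rm Tr}([J_\zeta,J]J)$, which is $0$. So the first term on the right of \eqref{sharp} is $T^{-1}\nabla_z\phi\cdot W$.

Finally, by \eqref{bern} and the localization of $f$, each factor $P$ in a product applied to $f$ costs $O(1/\eps)$, and each factor $Y$ costs $O(\eps/T)$. Thus $(\phi^\sharp-\phi)f$ and $T\mathcal Rf$ both have norm $O(\eps/T)\|f\|$.\qed

\section{Limits of the energy density}\label{sec:dens}

\subsection{Proof of Theorem~\ref{thm1}}
Changing the data by $\eta$ in $L^2$ changes $|\psi^\eps(t)|^2$ by $O(\eta)$ in $L^1$, uniformly in $t$. By \eqref{osc}, in (i) and (iii) we may therefore assume that the data are localized in $\{1/K\le\eps^2L\le K\}$. Point (i) then follows from
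$$
\Big|\frac d{dt}(\phi\psi^\eps,\psi^\eps)\Big|\le C_\phi T\sum_j\|P_j\psi^\eps\|\,\|\psi^\eps\|=O(\eps^{-\aleph-1}).
$$
Point (iii) follows from \eqref{smooth}, which gives $\int_\R\|\psi^\eps(t)\|_{L^2(B_R)}^2dt=O(\eps^{\aleph+2-r})$.

For (ii), take a locally finite partition $\sum_lF_l^2=1$ of $[0,\infty)$ with $F_l$ real, continuous and compactly supported. Apply Theorem~\ref{thm:prop} to the families $F_l(\eps^2L)\psi_0^\eps$ along a common subsequence, and call the resulting measures $\mu_t^l$. By Lemma~\ref{lem:comm} and \eqref{osc},
$$
(\Op(a)\psi^\eps(t),\psi^\eps(t))\longrightarrow\sum_l\int a\,d\mu_t^l\qquad\text{for all }a\in\Sigma,\ t\in\R .
$$
The sum of the masses is finite. Taking $a=\phi(x)$ proves (ii), with convergence at every time, including $t=0$.

Point (iv) follows from Theorem~\ref{thm:long}, since $|tT|\le c\,\eps^{2-\kappa}$ when $|t|\le c$ and $\aleph\le\kappa-2$. Point (v) is immediate for $r=2$, and is Lemma~\ref{lem:free} for free groups.\qed

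\subsection{Proof of Theorem~\ref{thm2}: form of the limits}\label{sec:form}
Let $\aleph=-1$. A singular curve $(v(t),z(t))$ with covector $\theta=(\omega,\lambda)\ne0$ satisfies $\omega+J_\lambda v(t)=0$. This forces $\lambda\ne0$, so $v$ is constant. Being horizontal, the curve is constant, and Theorem~\ref{thm1}(ii) gives the claim.

Now let $-1<\aleph\le0$, so that $T\le1$ and $\eps/T\to0$. For $g\in C_c((0,\infty)\times\g_2)$, put $g_\eps=g(\eps^2L,W)$. We first show that
\begin{equation}\label{commW}
\|[\phi,g_\eps]\|\to0\qquad\text{for }\phi\in C_c^\infty(G).
\end{equation}
We have $g_\eps=\tilde g(\eps^2L,\eps^2D/T)$ with $\tilde g(E,\ell)=g(E,E\ell/(2|\ell|^2))$, and $\tilde g(E,\ell)-g(E,0)$ extends to an element of $C_0([0,\infty)\times\g_2)$. If $F$ is a Schwartz function, $F(\eps^2D/T)$ is a superposition of central translations of size $O(\eps^2/T)$, so $[\phi,F(\eps^2D/T)]\to0$. Lemma~\ref{lem:comm} and the density of tensor products give \eqref{commW}.

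Theorem~\ref{thm:egorov} applies to $f=g_\eps\psi^\eps(t)$. It shows that $(\phi g_\eps\psi^\eps(t),\psi^\eps(t))$ differs by $O(\eps/T)$ from a function of $t$ whose derivative is
$$
(\nabla_z\phi\cdot Wg_\eps\psi^\eps(t),\psi^\eps(t))+O(\eps/T).
$$
After extraction, these brackets converge for all $t$, $\phi$ and $g$. By \eqref{commW}, the limit is a bounded bilinear form in $(\phi,g)$ that is non-negative on non-negative functions. It is therefore given by a finite positive measure $\mu_t$ on $G\times(0,\infty)\times\g_2$. Writing $w$ for the last variable, we have $\partial_t\mu_t+w\cdot\nabla_z\mu_t=0$. Hence $\mu_t$ is the image of $\mu_0$ under $x\mapsto x\exp(tw)$. If $\aleph=0$, the spectrum of $|W|$ is $\frac d2+\N$, so $|w|\in\frac d2+\N$ on the support of $\mu_0$.

It remains to identify $\varrho_t$ with the marginal of $\mu_t$ on $G$. Take $0\le g\le1$ equal to $1$ on $[1/K,K]\times\{|w|\le\rho\}$. The part of $(1-g_\eps)\psi_0^\eps$ outside $\{1/K\le\eps^2L\le K\}$ is small for large $K$, by \eqref{osc}. The remaining part $f^\eps$ is localized in $\{|W|\ge\rho\}$, hence in $\{|D|\le KT/(\rho\eps^2)\}$. By \eqref{smooth2},
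$$
\int_\R\|U(tT)f^\eps\|_{L^2(B_R)}^2dt\le C_{K,R}\Big(\frac\eps T+\frac1\rho\Big).
$$
Letting $\eps\to0$, then $\rho\to\infty$, then $K\to\infty$, we obtain
\begin{equation}\label{rhoH}
\varrho_t=\int\delta_{x\exp(tw)}\,d\mu_0(x,E,w).
\end{equation}

\subsection{Proof of Theorem~\ref{thm2}: realization of the limits}
For $\gamma\in\mathcal C_\aleph$, set $E_\gamma=|\dot\gamma|^2$ if $\aleph=-1$ and $\gamma$ is not constant, and $E_\gamma=1$ otherwise. We first construct unit vectors $f_\gamma^\eps$ such that
\begin{equation}\label{single}
|U(tT)f_\gamma^\eps|^2dx\,dt\to\delta_{\gamma(t)}\,dt,\qquad\|(\eps^2L-E_\gamma)f_\gamma^\eps\|\to0 .
\end{equation}
Projecting them on $\{E_\gamma/2\le\eps^2L\le2E_\gamma\}$ then gives the examples mentioned in the Introduction.

\subsubsection{Non-constant geodesics}
Take a Euclidean coherent state centred at an initial covector of $\gamma$. Its Wigner measure is the Dirac mass at this covector, and the second condition in \eqref{single} holds. By Theorem~\ref{thm1}(ii), every limit density is at least $\delta_{\gamma(t)}$. Equality holds because the total mass is at most $1$.

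\subsubsection{Central lines and constant curves}
By left invariance, we may assume that $\gamma(t)=\exp(tw)$, with $w=0$ if $\aleph=-1$. Write $w=|w|\hat w$ with $|\hat w|=1$. Choose $n_\eps\in\N$ with $T(n_\eps+d/2)\to|w|$, taking $n_\eps=0$ if $w=0$. This is possible by the definition of $\mathcal C_\aleph$. Put
$$
\lambda_\eps=\frac{\hat w}{\eps^2(2n_\eps+d)} .
$$
Then $\eps|\lambda_\eps|\to\infty$.

On functions ${\rm e}^{i\langle\lambda_\eps,z\rangle}e(v)$ with $e$ radial, $L$ acts as the harmonic oscillator $-\Delta_v+\frac14|\lambda_\eps|^2|v|^2$. Let $e_\eps$ be its normalized radial eigenfunction with eigenvalue $(2n_\eps+d)|\lambda_\eps|=\eps^{-2}$. It satisfies $\|\,|v|e_\eps\|_{L^2(dv)}\le2/(\eps|\lambda_\eps|)\to0$. For $a\in C_c^\infty(G)$ with $\int|a(0,z)|^2dz=1$, set
$$
f^\eps(v,z)=a(v,z)\,{\rm e}^{i\langle\lambda_\eps,z\rangle}e_\eps(v).
$$
The Leibniz rule gives $\|(\eps^2L-1)f^\eps\|=O(\eps)$ and $\|(D-\lambda_\eps)f^\eps\|=O(1)$. Also $|f^\eps|^2dx$ converges narrowly to $\varrho_0=\delta_0(v)\otimes|a(0,z)|^2dz$.

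If $\aleph>-1$, the joint spectral measure of $(\eps^2L,W)$ in $f^\eps$ thus tends to $\delta_{(1,w)}$. By \eqref{rhoH}, $\varrho_t$ is the translate of $\varrho_0$ by $\exp(tw)$. If $\aleph=-1$, the Wigner measure vanishes because $\eps|\lambda_\eps|\to\infty$. Singular curves are constant, so $\varrho_t=\varrho_0$. In both cases we obtain \eqref{single} by shrinking the support of $a$ to the identity slowly enough as $\eps\to0$, and normalizing.

\subsubsection{Superpositions}
The curves of $\mathcal C_\aleph$ are real analytic, so two distinct ones coincide only on a discrete set of times. The measures $\delta_{\gamma(t)}\,dt$ are therefore mutually singular, and they carry the full mass of the solutions in \eqref{single}. It follows that cross terms between different curves tend to $0$, and that the $f_\gamma^\eps$ are asymptotically orthogonal. For finitely many distinct curves and $\alpha_i>0$, the family $\sum\sqrt{\alpha_i}f_{\gamma_i}^\eps$ thus has the limit density $\sum\alpha_i\delta_{\gamma_i(t)}$. Its spectral measure for $\eps^2L$ tends to $\sum\alpha_i\delta_{E_{\gamma_i}}$.

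Given $\mathbb P$, approximate narrowly the law of $(\gamma,E_\gamma)$ on $C(\R,G)\times(0,\infty)$ by finitely supported measures on such pairs. A diagonal choice gives a bounded family with the limit density $\int\delta_{\gamma(t)}\,d\mathbb P$, whose spectral measures converge narrowly on $(0,\infty)$ to the law of $E_\gamma$. This last property implies \eqref{osc}.\qed

\appendix

\section{Free groups, products and the Engel group}

\begin{lemma}\label{lem:free}
If $G$ is free nilpotent of rank $m\ge2$ and step $r\ge2$, with $(m,r)\ne(2,3)$, then $\kappa(G)=r$.
\end{lemma}

\begin{proof}
Subalgebras of a free Lie algebra are free, by the Shirshov--Witt theorem \cite[Chapter 2]{Re}. So commuting elements of a free Lie algebra are proportional. Hence ${\rm ad}\,X$ is injective on $\g_i$ when $0\ne X\in\g_j$, $i\ne j$ and $i+j\le r$. In particular $\dim\g_i$ is non-decreasing for $2\le i\le r$. We also have $\dim\g_2\ge m$ if $m\ge3$, and $\dim\g_3=2$ if $m=2$ and $r\geq3$. Therefore $\dim\g_{r-j}\ge\dim\g_j$ for all $1\le j<r/2$.

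For such $j$, consider the pairs $(X,\lambda)\in\g_j\times\g_r$ with $|X|=1$ and $\lambda\perp[X,\g_{r-j}]$. They form a vector bundle over a sphere, of total dimension
$$
\dim\g_j-1+\dim\g_r-\dim\g_{r-j}<\dim\g_r .
$$
Its projection to $\g_r$ has measure zero. So almost every $\lambda$ satisfies \eqref{N} with $k=\lceil r/2\rceil$.
\end{proof}

\subsection*{Products}
Let $G=G'\times G''$ with $L=L'+L''$, where $G'$ has step $r'\ge2$. The evolution generated by $L''$ preserves the $L^2$ norm on $B_R\times G''$. Apply \eqref{smooth} in the first variable and use $L'\le L$. This shows that all limit densities vanish for $\aleph>r'-2$, whatever the step of $G''$.

Now take $G'$ and $G''$ free of rank $3$ and of steps $r'\le r$. Tensor products of the data of Theorem~\ref{thm:long} have non-zero limit densities for $\aleph\le r'-2$. So $G$ has step $r$ and its threshold is exactly $r'-2$.

\subsection*{The Engel group}
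Here $r=3$ and $\kappa=2$, so the threshold lies in $[0,1]$. In suitable coordinates of weights $(1,1,2,3)$, we have $V_1=\partial_1$ and $V_2=\partial_2+x_1\partial_3+\frac12x_1^2\partial_4$. After a Fourier transform in $(x_2,x_3,x_4)$, the eigenvalues of $L$ for $\xi_4>0$ are
$$
\xi_4^{2/3}\,\mathsf e_n\Big(\xi_4^{-1/3}\big(\xi_2-\xi_3^2/(2\xi_4)\big)\Big),
$$
where $\mathsf e_n(\alpha)$ are the simple eigenvalues of the Montgomery operator $-\partial_u^2+(\alpha+u^2/2)^2$.

Suppose that $\mathsf e_n'(\alpha_0)=\mathsf e_n''(\alpha_0)=0$. Superpose the normalized eigenfunctions, chosen continuously in $\xi$, with the amplitude
$$
R^3a\big(R(\xi_2-\alpha_0),R^2\xi_3,R^3(\xi_4-1)\big),\qquad a\in C_c^\infty(\R^3),\quad\|a\|_{L^2}=1 .
$$
The resulting unit vector has most of its mass in $\delta_R\mathcal K$ for a fixed compact set $\mathcal K$. Its spectrum lies within $O(R^{-3})$ of $\mathsf e_n(\alpha_0)>0$. It therefore satisfies \eqref{goal} with $\kappa$ replaced by $3$, and mass survives at $\aleph=1$.

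Thus a proof of complete dispersion at $\aleph=1$ on the Engel group would show that no $\mathsf e_n$ has a degenerate critical point. This is known for the first eigenvalue and for large $n$, and is conjectured for all $n$; see \cite{HL,Be}.

\end{document}
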